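# On the error bound in a combinatorial central limit theorem for expanders of fixed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $d$-regular bipartite expander on $2n$ vertices with few short cycles, where $d\ge3$ is fixed. Examples are random regular bipartite graphs and bipartite Ramanujan graphs of large girth. Let $M$ be a uniform random perfect matching of $G$, let $\{X_e\}$ be independent random variables on the edges, and let $W=\sum_{e\in M}X_e$. We find the asymptotic variance of $W$ and prove that, after standardization, its Kolmogorov distance from the normal distribution is at most $C\sum_e\mathbb E|X_e|^3+C(\log n)^C\max_e\mathbb E|X_e|^3$. For bounded weights and variance of order $n$, this gives the optimal rate $n^{-1/2}$. For integer weights we also prove a local limit theorem. The proof uses an iterated switching identity and a maximum principle for conditional characteristic functions.

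## 1. Introduction and statement of the main result

The combinatorial central limit theorem concerns $\sum_iX_{i\pi(i)}$, where $\pi$ is a uniform random permutation. For real arrays, asymptotic normality goes back to Wald and Wolfowitz [22] and Hoeffding [15], and a third-moment error bound to Bolthausen [5]. Ho and Chen [14] allowed independent random entries, and Chen and Fang [7] proved the third-moment bound in that setting with an explicit constant.

In many permutation tests only certain positions are allowed. Diaconis, Graham and Holmes [8] described such problems and asked for the corresponding limit theorems. A uniform permutation with restricted positions is a uniform perfect matching of a bipartite graph, and the classical theorem is the case of the complete graph. In the dense regime, Granet and Joos [12] proved Poisson approximations on robust expanders of linear degree, and Duan, Lyu and Powell [10] treated linear statistics of Gibbs permutations with a continuous cost.

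For bounded degree, Gaussian fluctuations are known on planar lattices (Kenyon [17]) and their small perturbations (Giuliani, Renzi and Toninelli [11]). For graphs of large girth, Abért, Csikvári, Frenkel and Kun [1] and Dong and Jain [9] estimate the number of perfect matchings on the exponential scale, which is too coarse to determine fluctuations. The Heilmann–Lieb theorem [13] yields central limit theorems when vertices may be left uncovered, but perfect matchings lie on the boundary of its zero-free region. We know of no earlier central limit theorem for perfect matchings of expanders of fixed degree.

In this paper we prove such a theorem for every $d\ge3$, with the optimal rate. There are two obstacles. The transpositions used in [5, 7] are unavailable, since two perfect matchings differ on at least as many edges as the girth. Also, on the $d$-regular tree the correlation of two edges at distance $k$ has order $(d-1)^{-k}$, which is not summable over the tree.

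Several ideas come from earlier work. Counting long alternating cycles by a random walk is taken from [12]. The weights $Q_e(1-Q_e)$ in Section 2 come from the Bethe approximation (Vontobel [21]), and the closure operation there is of the kind used by Hrushovski [16]. Truncating the Taylor series of a logarithmic partition function follows Barvinok [3], and the use of a differential equation for a characteristic function follows Tikhomirov [20].

Let $G=(V,\mathcal E)$ be a simple $d$-regular bipartite graph with $n$ *rows* and $n$ *columns*. An edge is written $xy$, with $x$ a row and $y$ a column. We say that $G$ has *gap* $\delta$ if its second largest adjacency eigenvalue is at most $(1-\delta)d$. Then every $g:V\to\mathbb C$ with mean $\bar g$ satisfies
$$\sum_{xy\in\mathcal E}|g_x-g_y|^2\ge\delta d\sum_{v\in V}|g_v-\bar g|^2.\tag{1.1}$$
We call $G$ *$r$-sparse* if

* **(S1)** every set of $k\le e^r$ vertices spans at most $(1+1/r)k$ edges;
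* **(S2)** for every $k\le r$, there are at most $d^k\log n$ cycles of length at most $k$.

Our main result is as follows.

**Theorem 1.1.** *For $d\ge3$ and $\delta\in(0,1)$ there are constants $K$ and $C$ with the following property. Let $n\ge3$ and $r=\lceil K\log\log n\rceil$, and let $G$ be $r$-sparse with gap $\delta$. Let $\{X_e:e\in\mathcal E\}$ be independent, with $\mathbb EX_e=a_e$, $\operatorname{Var}X_e=\sigma_e^2$ and finite third moments. Assume*
$$\sum_{e\ni v}a_e=0\quad(v\in V),\qquad \frac1d\sum_e\sigma_e^2+\frac{d-1}{d(d-2)}\sum_ea_e^2=1.\tag{1.2}$$
*Let $M$ be a uniform random perfect matching of $G$, independent of the $X_e$, and put*
$$W=\sum_{e\in M}X_e,\qquad\gamma=\sum_e\mathbb E|X_e|^3,\qquad\beta=\max_e\mathbb E|X_e|^3.$$
*Then*

(1) $\;|\operatorname{Var}W-1|\le C/\log n+C(\log n)^C\beta^{2/3}$;

(2) *with $\Phi$ the standard normal distribution function,*
$$\sup_z\Big|\mathbb P\big(W-\mathbb EW\le z\sqrt{\operatorname{Var}W}\big)-\Phi(z)\Big|\le C\gamma+C(\log n)^C\beta.\tag{1.3}$$

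**Remark 1.2.** Condition (1.2) is only a normalization. Let $\mathcal K$ be the space of arrays satisfying its first part, and let $\Pi$ be the orthogonal projection onto $\mathcal K$. Then $(g-\Pi g)_{xy}=\vartheta_x+\vartheta_y$ for some $\vartheta$, so replacing $g$ by $\Pi g$ changes $\sum_{e\in M}g_e$ by a constant.

Explicitly, let $h_v=d^{-1}\sum_{e\ni v}g_e$, and let $\mathsf P$ be the transition matrix of simple random walk on $G$. Then $\vartheta=\bar h/2+\sum_{k\ge0}(-\mathsf P)^k(h-\bar h)$, and $h-\bar h$ has mean zero on each side of $G$. The operator $\mathsf P^k$, composed with subtraction of the two side means, has $\ell_2$ norm at most $(1-\delta)^k$ and $\ell_\infty$ norm at most $\min\{2,\sqrt{2n}(1-\delta)^k\}$. By interpolation and duality,
$$\|\Pi\|_{3\to3}\le C,\qquad\|\Pi\|_{p\to p}\le C\log n\quad(1\le p\le\infty).\tag{1.4}$$

**Remark 1.3.** For large $n$, a graph of girth at least $(\log\log n)^3$ is $r$-sparse. Indeed, $k$ vertices spanning average degree $\bar d\ge2$ and girth $g$ satisfy $k\ge(\bar d-1)^{\lfloor g/2\rfloor-1}$ [2]. So the theorem applies to the bipartite Ramanujan graphs of [18].

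It also applies, with probability tending to one and for all arrays simultaneously, to a uniform random $d$-regular bipartite graph. The gap is proved in [6]. For (S1), put $m=\lfloor(1+1/r)k\rfloor+1$. In the configuration model, the expected number of $k$-sets spanning at least $m$ edges is at most $C^k(Ck/n)^{m-k}\le(C^rk/n)^{m-k}\le n^{-1/2}$. For (S2), the expected number of cycles of length at most $k$ is $O((d-1)^k)$. Both conditions follow from Markov's inequality.

**Remark 1.4.** The theorem fails for $d=2$, since a cycle has only two perfect matchings. The last term of (1.3) is dominated by the first whenever the third moments are spread over more than a power of $\log n$ edges. We do not know whether it can be removed altogether.

**Corollary 1.5.** *Let $G$ be as in Theorem 1.1, and let $W=\sum_{e\in M}c_e$, where the $c_e$ are real, $|c_e|\le1/\kappa$ and $\|\Pi c\|_2^2\ge\kappa n$ for some $\kappa>0$. Then*
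$$\operatorname{Var}W=\Big(1+O\Big(\frac1{\log n}\Big)\Big)\frac{d-1}{d(d-2)}\|\Pi c\|_2^2,$$
*and the left side of (1.3) is $O(n^{-1/2})$. The constants depend only on $d,\delta,\kappa$.*

*Proof.* Apply Theorem 1.1 to a multiple of $\Pi c$. By (1.4), $\gamma=O(n^{-1/2})$ and $\beta=O(n^{-3/2}\log^3n)$. ∎

For integer weights the rate $n^{-1/2}$ cannot be improved, because $W$ has atoms of at least that order. The next theorem gives the sizes of the atoms. For example, it counts the perfect matchings that contain exactly $k$ edges of a given subgraph.

**Theorem 1.6.** *In Corollary 1.5, let the $c_e$ be integers and put $\sigma^2=\operatorname{Var}W$. There is $C=C(d,\delta,\kappa)$ such that the following holds for $n\ge C$. Suppose that for every integer $q\ge2$ and every $\vartheta:V\to\mathbb Z$, the congruence $c_{xy}\equiv\vartheta_x+\vartheta_y\pmod q$ fails on at least $(\log n)^C$ edges. Then*
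$$\sup_{k\in\mathbb Z}\Big|\sigma\,\mathbb P(W=k)-\Phi'\Big(\frac{k-\mathbb EW}\sigma\Big)\Big|\le\frac C{\sqrt n}.$$

Section 2 proves a switching identity. In Section 3 we iterate it to approximate the cumulant generating function of $M$. Section 4 treats large frequencies, and Section 5 proves Theorems 1.1 and 1.6.

## 2. A switching identity for alternating cycles

From now on, $c$ and $C$ are positive constants that depend on $d$ and $\delta$ but not on $K$. We take $K$ sufficiently large, and then $n$ sufficiently large. Put $L=\lceil\log^3n\rceil$. The letters $\omega$ and $\eta$ denote quantities of the form
$$\omega=e^{-cL},\qquad\eta=L^Ce^{-cr},$$
with constants that may change from line to line. By choosing $K$, we can make $\eta$ smaller than any given power of $1/L$.

For a matching $S$, write $\mu(S)=\mathbb P(S\subset M)$, and call $S$ *feasible* if $\mu(S)>0$. A *pattern* on $H\subset V$ is a matching that covers $H$ and whose edges all meet $H$. Every perfect matching contains exactly one pattern on $H$.

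A set $H$ is *$\rho$-closed* if every non-backtracking walk of length at most $\rho$ whose first step leaves $H$ has distinct vertices and does not return to $H$. To construct closed sets, let $e(H)$ be the number of edges spanned by $H$, and put
$$\psi_j(H)=(1+j/r)|H|-e(H),\qquad j=1,2,3.$$
Adding a vertex increases $\psi_j$ by at most $2$. Among sets with at most $e^r$ vertices, call $H$ *$j$-minimal* if no superset has smaller $\psi_j$. Every such set $X$ has a $j$-minimal superset $H$ with $\psi_j(H)\le\psi_j(X)$. By (S1), the empty set is 1-minimal.

**Lemma 2.1.** *If $H_0$ is $j$-minimal, $j\le2$, $H\supset H_0$ and $|H|\le e^r$, then*
$$|H\setminus H_0|\le r\big(\psi_{j+1}(H)-\psi_{j+1}(H_0)\big).\tag{2.1}$$
*In particular, $H_0$ is $(j+1)$-minimal. A 3-minimal set with at most $e^r-r$ vertices is $(r/4)$-closed.*

*Proof.* The first claim follows from $\psi_{j+1}(H)=\psi_j(H)+|H|/r$. For the last, stop an offending walk at its first violation. It has $s\le r/4$ new vertices and at least $s+1$ new edges. Adding these vertices changes $\psi_3$ by at most $3s/r-1<0$. ∎

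We need the switching identity for slightly tilted measures as well. Let $Q:\mathcal E\to\mathbb R$ satisfy $|Q_e-1/d|\le1/(4d)$ and $\sum_{e\ni v}Q_e=1$ for all $v$. Define
$$\mu_Q(M)\propto\prod_{e\in M}Q_e(1-Q_e),\qquad N(M)=\sum_{e\in M}(1-Q_e).$$
The uniform measure corresponds to $Q\equiv1/d$.

Let $H$ be $\rho$-closed, where $\log L\le\rho\le r$, and let $S$ be a pattern on $H$. A *crossing* is a path $J$ with at least two edges, alternately in and out of $S$, whose ends are outside $H$ and whose other vertices are in $H$. A vertex outside $H$ has at most one neighbour in $H$, so $S'=S\triangle J$ is again a pattern. Put
$$\chi(S)=\prod_{f\in J\setminus S}Q_f\prod_{e\in J\cap S,\ e\subset H}(1-Q_e)^{-1}.$$

A *closing* of $J$ is a cycle $\Gamma\supset J$ whose other vertices are outside $H$ and for which $j=\lfloor|\Gamma\setminus J|/2\rfloor$ lies in $[3L,10L]$. With $b_j=2^{-10L}\binom{10L}j$, set
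$$p_M(\Gamma)=b_j\prod_{f\in\Gamma\setminus M}Q_f\prod_{e\in\Gamma\cap M}(1-Q_e)^{-1}$$
if $\Gamma$ is $M$-alternating, and $p_M(\Gamma)=0$ otherwise. For an alternating closing and $M\supset S$, we have $M\triangle\Gamma\supset S'$ and
$$\mu_Q(M)\,p_M(\Gamma)=\mu_Q(M\triangle\Gamma)\,p_{M\triangle\Gamma}(\Gamma).\tag{2.2}$$

**Lemma 2.2.** *For every perfect matching $M\supset S$,*
$$\frac{N(M)}{\chi(S)}\sum_\Gamma p_M(\Gamma)+B(M)=1+O(\omega),\qquad0\le B(M)\le\varepsilon:=L^4|H|e^{-c\rho}.\tag{2.3}$$
*If $Q\equiv1/d$, then $B(M)=\sum_TB_T\mathbf 1(T\subset M)$. Here the $B_T\ge0$ do not depend on $M$, and $T$ ranges over matchings containing $S$ with $|T\setminus S|\le11L$.*

*Proof.* Define a Markov chain $P$ on the edges of $M$. From $e=xy$, choose an edge $f=xy'\ne e$ with probability $Q_f/(1-Q_e)$, and move to the edge of $M$ at $y'$. The stationary distribution is $\nu(e)=(1-Q_e)/N(M)$, which is of order $1/n$.

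Regard a function $g$ on $M$ as a function on $V$ that is constant on the edges of $M$. Its Dirichlet form is $(2N(M))^{-1}\sum_{xy}Q_{xy}|g_x-g_y|^2$, which is at least $c\operatorname{Var}_\nu g$ by (1.1). Hence $A=(I+P)/2$ contracts mean-zero functions in $L^2(\nu)$ by a factor $1-c$. For $k\ge L$, it follows that
$$A^k(e,e')=\nu(e')(1+O(\omega)),\qquad P^k(e,e')\le CL/n.\tag{2.4}$$
The second bound uses the entrywise inequality $P^L\le(2L+1)A^{2L}$ and the fact that $\max_{e,e'}P^k(e,e')$ is nonincreasing in $k$.

We also have
$$P^k(e,e')\le3e^{-cs}\qquad(k\ge s,\ s\le r/20).\tag{2.5}$$
Indeed, a trajectory of $s$ steps is a non-backtracking walk in $G$ of length $2s$. Its probability is at most $e^{-cs}$, because $d\ge3$. Four such walks with the same endpoints have fewer than $r$ vertices in total, so by (S1) their union has at most one cycle. But such a graph has at most three non-backtracking walks with given endpoints and length: one for each direction around the cycle, and one using no edge of the cycle. This proves (2.5).

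Orient $J$ so that the edges of $J\setminus S$ run from rows to columns. Let $e_-$ and $e_+$ be the edges of $M$ at its first and last vertex. They are distinct by closedness. The path $J$ determines a trajectory from $e_-$ to $e_+$, and its probability times $\nu(e_-)$ equals $\chi(S)/N(M)$. Let $o=1$ if both end edges of $J$ are in $S$, and $o=0$ otherwise. By (2.4) and the binomial tail bound,
$$\frac1{\nu(e_-)}\sum_{j=3L}^{10L}b_jP^{j+o}(e_+,e_-)=1+O(\omega).\tag{2.6}$$

Call a trajectory from $e_+$ to $e_-$ *good* if its states are distinct and no intermediate state belongs to $S$. Good trajectories of length $j+o$ correspond exactly to alternating closings with parameter $j$. They give the first term of (2.3). Let $B(M)$ be the contribution of the other trajectories to (2.6). When $Q\equiv1/d$, each sequence of states has a fixed weight and occurs exactly when its states lie in $M$. This gives the stated form of $B$.

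It remains to bound $B$. Put $s_0=\lfloor\rho/20\rfloor$ and $s_1=\lfloor c_1\rho\rfloor$, with $c_1$ small. Let $D$ consist of the edges of $M$ that meet $H$ or a cycle of length at most $2s_1$. By (S2), $|D|\le|H|+2s_1d^{2s_1}\log n$. A trajectory of length $k\ge3L$ that is not good is of one of two types.

*(a) An intermediate state, at time $s$, lies in $D$.* Closedness forces $s\ge s_0$ and $k-s\ge s_0$. Otherwise a non-backtracking walk leaving $H$ through an end of $J$, continued around the short cycle if necessary, would repeat a vertex or return to $H$ within $\rho$ steps. One of $s$ and $k-s$ is at least $L$. By (2.4) and (2.5), the total probability is at most $CL^2|D|e^{-cs_0}/n$.

*(b) The states at times $s$ and $s'>s+s_1$ coincide.* The probability is
$$\sum_eP^s(e_+,e)\,P^{s'-s}(e,e)\,P^{k-s'}(e,e_-).$$
If $s\ge L$ or $k-s'\ge L$, this is at most $CLe^{-cs_1}/n$, since the row and column sums of powers of $P$ are bounded. Otherwise $s'-s\ge L$, and it is at most $(CL/n)P^{s+k-s'}(e_+,e_-)$. The last factor vanishes for $s+k-s'<s_0$ by closedness, and is otherwise at most $3e^{-cs_0}$. There are $O(L^2)$ pairs $(s,s')$.

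Choosing $c_1$ small and dividing by $\nu(e_-)$ gives $B\le\varepsilon$. ∎

**Corollary 2.3.** *Let $S_0$ be a feasible pattern on a $\rho$-closed set $H_0$. Let $x$ be at distance more than $\rho$ from $H_0$ and from every cycle of length at most $\rho$. Then $H=H_0\cup\{x\}$ is $\rho$-closed. If $\varepsilon\le1/4$, then*
$$\mu_Q(e\in M\mid S_0\subset M)=Q_e(1+O(\varepsilon))\qquad(e\ni x).$$

*Proof.* Closedness is immediate. For distinct $e,f\ni x$, take $J=\{e,f\}$ and $S=S_0\cup\{e\}$. Then $\chi(S)=Q_f$ and $\chi(S')=Q_e$. Switching along a closing changes $N(M)$ by a factor $1+O(L/n)$. Summing (2.2) and using (2.3) gives $\mu_Q(S\subset M)Q_f=\mu_Q(S'\subset M)Q_e(1+O(\varepsilon))$. Now sum over $f$. ∎

## 3. An approximate cumulant generating function

Fix $c_0\in(0,1/2)$ so small that $\varepsilon\le\eta$ in Lemma 2.2 whenever $\rho=r/4$ and $|H|\le e^{c_0r}+L^3$. A *base* is a 2-minimal set $H_0$ with $|H_0|\le e^{c_0r}$, together with a feasible pattern $S_0$ on it. The empty base is allowed.

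Fix a base, and let $\mathbb E_0$ denote expectation under the uniform measure conditioned on $S_0\subset M$. Put $M_e=\mathbf 1(e\in M)$ and $\tau=L^{-5}$. For $u\in\mathbb C^{\mathcal E}$, write $\langle u,M\rangle=\sum_eu_eM_e$ and $F=e^{\langle u,M\rangle}$.

**Lemma 3.1.** *There are entire functions $m_e$ such that, for $\|u\|_\infty\le\tau$,*
$$|m_e(u)|\le2,\qquad\big|\mathbb E_0[M_eF]-m_e(u)\,\mathbb E_0F\big|\le\omega\,\mathbb E_0|F|.$$

*Proof.* For feasible $S$, let $z(S)=\mathbb E[F\mid S\subset M]$ and $z^+(S)=\mathbb E[|F|\mid S\subset M]$. For $1\le k\le L+1$, let $\mathcal S_k$ be the collection of feasible patterns $S\supset S_0$ on 3-minimal sets $H\supset H_0$ with
$$\psi_3(H)\le\psi_3(H_0)+50Lk.$$
By Lemma 2.1, these sets are $(r/4)$-closed and satisfy $|H\setminus H_0|\le L^3$.

Suppose that $k\le L$ and that a feasible $T$ extends $S\in\mathcal S_k$ by at most $11L$ edges. Add their endpoints to $H$, pass to a 3-minimal superset, and condition on the pattern there. This shows that
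$$z(T)\text{ is a fixed convex combination of the }z(S''),\quad S''\in\mathcal S_{k+1}.\tag{3.1}$$

Let $J$ be a crossing of $S\in\mathcal S_k$ whose inner vertices lie in $H\setminus H_0$, and let $S'=S\triangle J$. By (2.3), $S'$ is feasible. For a closing $\Gamma$, let $T_\Gamma$ be the union of $S$ and the perfect matching of $\Gamma$ that contains $J\cap S$. Define $T'_\Gamma$ in the same way from $S'$. Switching along $\Gamma$ gives $\mu(T_\Gamma)=\mu(T_\Gamma')$ and, when these are positive,
$$z(T_\Gamma')=z(T_\Gamma)e^{\ell_\Gamma(u)},$$
where $\ell_\Gamma$ is linear and $|\ell_\Gamma(u)|\le(|J|+21L)\tau$.

For $Q\equiv1/d$, the product $N(M)p_M(\Gamma)$ has the same value $p(\Gamma)$ for every $M$ in which $\Gamma$ alternates. Multiply (2.3) by $F$ and take the expectation given $S$. We obtain
$$z(S)=\sum_\Gamma\frac{p(\Gamma)\mu(T_\Gamma)}{\chi(S)\mu(S)}z(T_\Gamma)+\sum_TB_T\frac{\mu(T)}{\mu(S)}z(T)+O(\omega z^+(S)).\tag{3.2}$$
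The coefficients in the second sum add up to at most $\eta$. The same formula holds for $S'$. Taking $u=0$ in both gives $\chi(S)\mu(S)=\chi(S')\mu(S')(1+O(\eta))$.

Subtract the two formulas. Up to $O(\omega(z^+(S)+z^+(S')))$, the difference $z(S)-z(S')$ is a combination of values $z(T)$ of the kind in (3.1). The coefficients are entire in $u$, and their absolute values sum to at most
$$C\big(\eta+(|J|+L)\tau\big).\tag{3.3}$$
Now apply (3.2) to $|F|$. By the pointwise bound $B\le\eta$, its second sum is at most $\eta z^+(S)$. Hence $|z^+(S')/z^+(S)-1|$ is also bounded by (3.3). Both conclusions hold trivially if $J$ is instead an alternating cycle inside $H\setminus H_0$, since then $z(S')=z(S)e^{\ell_J(u)}$.

Two patterns on $H$ that contain $S_0$ differ by at most $L^3$ disjoint crossings and cycles, of total length at most $2L^3$. Switch these one at a time. The bounds (3.3) add up to at most $C(L^3\eta+L^4\tau)\le1/2$. Averaging over the second pattern, we get $z^+(S)\le2\mathbb E_0|F|$ for $S\in\mathcal S_{L+1}$. For $S\in\mathcal S_k$ with $k\le L$, we also get
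$$z(S)=\mathbb E_0F+\sum_{S''\in\mathcal S_{k+1}}q_{S''}(u)z(S'')+O(\omega\,\mathbb E_0|F|),\qquad\sum|q_{S''}(u)|\le\tfrac12.$$

Iterate this identity $L$ times, starting from $S\in\mathcal S_1$. The accumulated coefficient of $\mathbb E_0F$ is entire and has modulus at most $2$. The final sum is at most $2^{1-L}\mathbb E_0|F|$. Finally, $\mathbb E_0[M_eF]$ is a combination of the $z(S)$, $S\in\mathcal S_1$, with nonnegative coefficients of sum at most one. ∎

Let $\kappa_k(g_1,\dots,g_k)$ be the joint cumulant of $\langle g_1,M\rangle,\dots,\langle g_k,M\rangle$ under $\mathbb E_0$, extended multilinearly to complex arrays. With $k_0=\lceil20\log n\rceil$, define
$$\Lambda(u)=\sum_{k=1}^{k_0}\frac{\kappa_k(u,\dots,u)}{k!}.$$

**Proposition 3.2.** *Let $\|u\|_\infty\le\tau/6$. Then $|\partial_e\Lambda(u)-m_e(u)|\le n^{-20}$. For $k\le4$ and $\sum_i1/p_i=1$,*
$$|D^k\Lambda(u)[g_1,\dots,g_k]|\le L^{16}\prod_{i=1}^k\|g_i\|_{p_i}.\tag{3.4}$$
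*If also $\operatorname{Re}u_e\le0$ for all $e$, and $\operatorname{Re}\Lambda(u)\le\operatorname{Re}\Lambda(su)$ for all $s\in[0,1]$, then*
$$|\mathbb E_0F-e^{\Lambda(u)}|\le n^{-19}\|u\|_1.\tag{3.5}$$

*Proof.* On $\|u\|_\infty\le1/(10n)$, we have $|\mathbb E_0F|\ge1/2$ and $\mathbb E_0|F|\le2$. There, Lemma 3.1 gives $\partial_e\log\mathbb E_0F=m_e(u)+O(\omega)$. By Cauchy's inequality, the homogeneous parts of degree $k$ of these two functions differ by $O(\omega(10n\|u\|_\infty)^k)$. The part of degree $k$ of $m_e$ is at most $2(\|u\|_\infty/\tau)^k$. Since $\omega(10n)^{k_0}=e^{-cL+O(\log^2n)}$, summing over $k$ gives $|\partial_e\Lambda-m_e|\le n^{-20}$ on $\|u\|_\infty\le\tau/3$.

In particular, $|\partial_e\Lambda|\le3$ on that polydisc. Cauchy's inequality gives (3.4) for the exponents $(1,\infty,\dots,\infty)$. The form $D^k\Lambda(u)$ is symmetric, so the general case follows from the multilinear Riesz–Thorin theorem [4, Theorem 4.4.1].

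If $\operatorname{Re}u\le0$, then $|F|\le1$, and Lemma 3.1 yields
$$\Big|\frac d{ds}\Big(e^{-\Lambda(su)}\,\mathbb E_0e^{s\langle u,M\rangle}\Big)\Big|\le n^{-19}\|u\|_1e^{-\operatorname{Re}\Lambda(su)}.$$
Integrating over $[0,1]$ proves (3.5). ∎

The factor $L^{16}$ in (3.4) would spoil the optimal rate. We remove it from the second and third cumulants by evaluating them.

Put $v_d=(d-1)/(d(d-2))$. Let $\mathcal N$ be the set of edges within distance $r$ of $H_0$ or of a cycle of length at most $r$. By (S2), $|\mathcal N|\le e^{Cr}$. We write $\langle g,a\rangle=\sum_eg_ea_e$, and $1_e$ for the indicator array of $e$.

**Proposition 3.3.** *For $e\notin\mathcal N$, we have $\kappa_1(1_e)=1/d+O(\eta)$. For $a\in\mathcal K$, any array $g$, and $(p,p')=(2,2)$ or $(3/2,3)$,*
$$|\kappa_2(g,a)-v_d\langle g,a\rangle|\le\eta\|g\|_p\|a\|_{p'}+e^{Cr}\|g\|_\infty\|a\|_\infty,\tag{3.6}$$
$$|\kappa_3(a,a,a)|\le C\|a\|_3^3+e^{Cr}\|a\|_\infty^3.\tag{3.7}$$

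*Proof.* Let $a\in\mathcal K$ be real with $\|a\|_\infty\le1$. For real $|s|\le c\tau$, put $Q=1/d+sa$. Then $\mu_Q$ is the tilt of the uniform measure by $e^{\langle u(s),M\rangle}$, where
$$u_e(s)=\log(1+dsa_e)+\log\Big(1-\frac{d}{d-1}sa_e\Big)=\frac{sa_e}{v_d}+\ell s^2a_e^2+O(|s|^3)$$
and $\ell$ depends only on $d$. For $e\notin\mathcal N$, Corollary 2.3, Lemma 3.1 and Proposition 3.2 give
$$\partial_e\Lambda(u(s))=1/d+sa_e+O(\eta).$$
By (3.4), the left side equals
$$\kappa_1(1_e)+\frac s{v_d}\kappa_2(1_e,a)+s^2\Big(\frac{\kappa_3(1_e,a,a)}{2v_d^2}+\ell\,\kappa_2(1_e,a^2)\Big)+O(L^C|s|^3).$$
Compare the two expressions at $s=0,\pm\eta^{1/3}$. With a new $\eta$, we obtain the claim about $\kappa_1$, together with
$$\kappa_2(1_e,a)=v_da_e+O(\eta),\qquad\frac{\kappa_3(1_e,a,a)}{2v_d^2}+\ell\,\kappa_2(1_e,a^2)=O(\eta).\tag{3.8}$$

For $g$ supported off $\mathcal N$, consider the forms
$$B_2(g,g')=\kappa_2(g,\Pi g')-v_d\langle g,\Pi g'\rangle,$$
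$$B_3(g,g',g'')=\frac{\kappa_3(g,\Pi g',\Pi g'')}{2v_d^2}+\ell\,\kappa_2(g,\Pi g'\cdot\Pi g''),$$
where the product of arrays is entrywise. By (3.8), polarization and (1.4), their norms are at most $\eta$ when the first argument is in $\ell_1$ and the others are in $\ell_\infty$. By (3.4) and (1.4), their norms are at most $L^C$ when another argument is in $\ell_1$ and the rest are in $\ell_\infty$. Interpolation therefore gives norms at most $\eta$ for the exponents $(2,2)$, $(3/2,3)$ and $(3,3,3)$.

The part of $g$ supported on $\mathcal N$ is handled by (3.4) and $\|g1_{\mathcal N}\|_1\le e^{Cr}\|g\|_\infty$. This proves (3.6). It also gives
$$|\kappa_3(a,a,a)|\le C|\kappa_2(a^2,a)|+\eta\|a\|_3^3+e^{Cr}\|a\|_\infty^3.$$
Applying (3.6) with $g=a^2$ proves (3.7). ∎

## 4. An inverse theorem for the characteristic function

Let $|w_e|\le1$ for all $e$, and write $w^S=\prod_{e\in S}w_e$. If $w_{xy}=\alpha_x\bar\alpha_y$ with all $|\alpha_v|=1$, then $w^M$ is constant. The distance of $w$ from such arrays is measured by
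$$\Delta(w)=\min_{|\alpha_v|=1}\sum_{xy\in\mathcal E}\big(1-\operatorname{Re}(w_{xy}\bar\alpha_x\alpha_y)\big).$$

**Proposition 4.1.** *If $|\mathbb Ew^M|\ge n^{-3}$, then $\Delta(w)\le e^{Cr}$.*

*Proof.* We first show that, after a change of the phases $\alpha_v$, the array $w$ is uniformly close to $1$ outside a small set. We then condition on that set and apply Section 3.

*Step 1: a maximum principle.* For feasible $S$, let $Y(S)=\mathbb E[w^{M\setminus S}\mid S\subset M]$. Then $|Y(S)|\le1$, and $Y(S)$ depends only on the vertices covered by $S$. If $S$ is a pattern on $H$ and $H'\supset H$, some pattern $S'\supset S$ on $H'$ satisfies $|Y(S')|\ge|Y(S)|$.

Put $\lambda=L^{-50}$. Among all sets $H$ with $|H|\le e^r$ and feasible patterns $S$ on them, choose $(H_0,S_0)$ to maximize $|Y(S)|e^{-\lambda\psi_2(H)}$. By the preceding observation, $H_0$ is 2-minimal. Comparison with the empty set, together with (2.1), gives $|Y(S_0)|\ge n^{-3}$ and $|H_0|\le L^{51}$. Maximality also gives
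$$|Y(T)|\le(1+CL\lambda)|Y(S_0)|\qquad\text{for feasible }T\supset S_0\text{ with }|T\setminus S_0|\le12L.\tag{4.1}$$

Choose $\rho=C\log L$ so that $\varepsilon\le\lambda$ in Lemma 2.2 whenever $|H|\le L^{51}+1$. Let $U_0$ be the set of vertices within distance $\rho$ of $H_0$ or of a cycle of length at most $\rho$. By (S2), $|U_0|\le L^C$, with an exponent independent of $K$. Fix a row $x\notin U_0$. By Corollary 2.3, each edge $e\ni x$ has conditional probability $\mathbb E_0M_e\ge1/(2d)$. Since
$$Y(S_0)=\sum_{e\ni x}\mathbb E_0[M_e]\,w_eY(S_0\cup\{e\}),$$
it follows from (4.1) that
$$|w_e|\ge1-CL\lambda\qquad(e\ni x).\tag{4.2}$$

Consider pairs $(M,\Gamma)$, where $M\supset S_0$ and $\Gamma$ is an $M$-alternating cycle through $x$ that avoids $H_0$. Require that $j=|\Gamma|/2-1$ lies in $[3L,10L]$. Give such a pair the mass
$$\mathbf m(M,\Gamma)=\frac{\mu(M)}{\mu(S_0)}\,n\,b_j\,(d-1)^{-|\Gamma|/2}.$$
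This measure is invariant under $M\mapsto M\triangle\Gamma$.

Apply Lemma 2.2 on $H_0\cup\{x\}$, averaging over the $d-1$ crossings at $x$. It shows that $\mathbf m$ has total mass $1+O(\lambda)$. Put $R(T)=w^{T\setminus S_0}Y(T)/Y(S_0)$. Multiply (2.3) by $w^{M\setminus S_0}/Y(S_0)$, take $\mathbb E_0$, and bound the terms coming from $B$ by (4.1). This gives
$$\int R\big(S_0\cup(\Gamma\cap M)\big)\,d\mathbf m=1+O(\lambda).$$
As $|R|\le1+CL\lambda$, we conclude that $\int|1-R(S_0\cup(\Gamma\cap M))|^2\,d\mathbf m\le CL\lambda$. By invariance, the same holds with $\Gamma\setminus M$ in place of $\Gamma\cap M$, and the two matchings have the same value of $Y$. Write $w_e=|w_e|\theta_e$ with $|\theta_e|=1$. Comparing phases gives
$$\int\big|1-\theta^{\Gamma\setminus M}\,\overline{\theta^{\Gamma\cap M}}\big|^2\,d\mathbf m\le CL\lambda.\tag{4.3}$$

*Step 2: choosing the phases.* Let $P$ be the chain in Lemma 2.2, with $Q\equiv1/d$. Define $P_\theta(e,e')=P(e,e')\theta_f\bar\theta_{e'}$, where $f$ is the edge used in the step, and put $A_\theta=(I+P_\theta)/2$. Let $e(v)$ be the edge of $M$ at $v$. Trajectories that are not good contribute $O(\lambda)$, so (4.3) implies
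$$\operatorname{Re}\,\mathbb E_0\big[n\,(P_\theta A_\theta^{10L})(e(x),e(x))\big]\ge1-CL\lambda\qquad(x\notin U_0).\tag{4.4}$$

For rows $x$ and columns $y$, define
$$\xi_x=\sqrt n\,A_\theta^{5L}(e(x),\cdot),\qquad\xi_y=\sqrt n\,\bar\theta_{e(y)}A_\theta^{5L-1}(e(y),\cdot).$$
We regard these as vectors in the Hilbert space with norm $\|\xi\|^2=\mathbb E_0\sum_{e\in M}|\xi(M,e)|^2$. By (2.4), all these vectors have norm at most $1+\omega$. Write $P_\theta A_\theta^{10L}=A_\theta^{5L}(P_\theta A_\theta^{5L})$. The entries of the second factor have modulus at most $(1+\omega)/n$. Hence (4.4) and the Cauchy–Schwarz inequality give $\|\xi_x\|\ge1-CL\lambda$ for rows $x\notin U_0$.

For each $M$, the vector $\xi_x$ is a convex combination of the vectors $\theta_{xy}\xi_y$, $y\sim x$. The coefficient is $1/2$ for the partner of $x$ and $1/(2(d-1))$ for the other neighbours. The variance identity for a convex combination therefore yields
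$$\|\xi_x-\theta_{xy}\xi_y\|\le C\sqrt{L\lambda}\qquad(x\notin U_0,\ y\sim x).\tag{4.5}$$

By (1.1), every set $X$ with $|X|\le n$ has at least $c|X|$ outside neighbours. So a subset of $V\setminus U_0$ with size between $C(|U_0|+1)$ and $n$ grows by a factor $1+c$ when its neighbours in $G-U_0$ are added. Choose a row $x_0$ at distance more than $\log^2L$ from $U_0$. Its ball of radius $\log^2L$ has more than $C(|U_0|+1)$ vertices, so its ball of radius $L/2$ in $G-U_0$ has more than $n$ vertices.

Let $U_1$ be the complement in $V$ of the ball of radius $L$ about $x_0$ in $G-U_0$. Then $|U_1\setminus U_0|\le C(|U_0|+1)$. Otherwise the $(L/2)$-neighbourhood of $U_1\setminus U_0$ in $G-U_0$ would also have more than $n$ vertices, and would meet the ball of radius $L/2$.

Choose a breadth-first spanning tree of $G-U_1$ rooted at $x_0$. Define unimodular $\alpha_v$, with $\alpha_{x_0}=1$, so that $\theta_{xy}\bar\alpha_x\alpha_y=1$ on its edges. Put $\alpha_v=1$ on $U_1$. By (4.5), $\|\xi_v-\alpha_v\xi_{x_0}\|\le CL\sqrt{L\lambda}$ for $v\notin U_1$. Using (4.5) again, along with (4.2), we obtain
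$$|w_{xy}\bar\alpha_x\alpha_y-1|\le L^{-23}\qquad(x,y\notin U_1).\tag{4.6}$$

*Step 3: the size of the remaining perturbation.* Replacing $w_{xy}$ by $w_{xy}\bar\alpha_x\alpha_y$ changes neither $\Delta(w)$ nor any $|Y(S)|$, so we make this replacement. Let $H_1$ be a 2-minimal superset of $U_1$ with $|H_1|\le2r|U_1|$, as provided by Lemma 2.1. For large $K$, we have $|H_1|\le e^{c_0r}$. Some feasible pattern $S_1$ on $H_1$ has $|Y(S_1)|\ge n^{-3}$. We now apply Section 3 with the base $(H_1,S_1)$.

For edges that do not meet $H_1$, write $\log w_e=-p_e+i\phi_e$, using the principal branch. Put $p_e=\phi_e=0$ on the other edges. Let $a=\Pi\phi$ and $u=-p+ia$. Then $p\ge0$ and
$$|Y(S_1)|=\big|\mathbb E[e^{\langle u,M\rangle}\mid S_1\subset M]\big|.$$
Moreover, $\|u\|_\infty\le L^{-22}$ by (4.6) and (1.4). Put $Z=\|p\|_1+\|a\|_2^2$. By (3.4),
$$\operatorname{Re}\frac d{ds}\Lambda(su)=-\kappa_1(p)-s\kappa_2(a,a)+O(L^{16}\|u\|_\infty Z).$$
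Proposition 3.3 gives $\kappa_1(p)\ge c\|p\|_1-e^{Cr}$ and $\kappa_2(a,a)\ge c\|a\|_2^2-e^{Cr}$. Integrating from $s$ to $1$,
$$\operatorname{Re}\big(\Lambda(u)-\Lambda(su)\big)\le-(1-s)(cZ-e^{Cr}).$$
If $cZ-e^{Cr}\ge4\log n$, then (3.5) would give $|Y(S_1)|<n^{-3}$. Hence $Z\le e^{Cr}$, after increasing $C$.

Finally, absorb $\phi_{xy}-a_{xy}=\vartheta_x+\vartheta_y$ into the phases $\alpha_v$. An edge that does not meet $H_1$ then contributes at most $p_e+a_e^2/2$ to the sum defining $\Delta(w)$. Thus $\Delta(w)\le Z+2d|H_1|\le e^{Cr}$. ∎

The next lemma bounds $\Delta$ from below for the arrays that arise from $W$.

**Lemma 4.2.** *Assume (1.2), and let $w_e(t)=\mathbb Ee^{itX_e}$. Then $\Delta(w(t))\ge ct^2$ for $|t|\le c/\gamma$.*

*Proof.* We may assume $t>0$ and $\Delta=\Delta(w(t))\le t^2$. Put $s^2=\sum_e\mathbb EX_e^2$, which lies between two positive constants. For minimizing phases,
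$$2\Delta=\sum_{xy}\mathbb E|e^{itX_{xy}}-\alpha_x\bar\alpha_y|^2.$$
Hence $\sum_{xy}|\alpha_x-\alpha_y|^2\le Ct^2$. Let $m$ be the mean of $\alpha$. By (1.1) and $|\alpha_v-m|\le2$, we have $\sum_v|\alpha_v-m|^3\le Ct^2$. Since $a\in\mathcal K$, Hölder's inequality gives
$$\Big|\sum_{xy}a_{xy}\alpha_x\bar\alpha_y\Big|=\Big|\sum_{xy}a_{xy}(\alpha_x-m)\overline{(\alpha_y-m)}\Big|\le C\gamma^{1/3}t^{4/3}.$$
Using $|\sin v-v|\le v^2/2$ and the Cauchy–Schwarz inequality,
$$ts^2-\tfrac12t^2\gamma\le\sum_e\mathbb E[X_e\sin tX_e]\le s\sqrt{2\Delta}+Ct(t\gamma)^{1/3}.$$
The lemma follows when $t\gamma$ is small. ∎

## 5. Proof of the main result

*Proof of Theorem 1.1.* Hölder's inequality and (1.2) give $\gamma\ge cn^{-1/2}$ and $\beta\ge cn^{-3/2}$. Bounded values of $n$ are therefore covered by increasing the constant in the theorem. For large $n$, we use Section 3 with the empty base.

Conditioning on $M$ gives $\mathbb EW=\kappa_1(a)$ and $\operatorname{Var}W=V_1+V_2$, where
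$$V_1=\sum_e\kappa_1(1_e)\sigma_e^2\ge0,\qquad V_2=\kappa_2(a,a)\ge0.$$
By Proposition 3.3 and (1.2),
$$|\operatorname{Var}W-1|\le\eta+e^{Cr}\beta^{2/3}.\tag{5.1}$$
Since $r=\lceil K\log\log n\rceil$, this proves part (1).

Let $\varphi(t)=\mathbb Ee^{itW}=\mathbb E\,w(t)^M$. By Proposition 4.1 and Lemma 4.2, there is $t_0=e^{Cr}$ such that
$$|\varphi(t)|\le n^{-3}\qquad(t_0\le|t|\le c/\gamma).\tag{5.2}$$
Put $\gamma^*=\gamma+e^{C_1r}\beta$, with $C_1$ sufficiently large. We may assume that $\gamma^*$ is less than a small constant, since otherwise (1.3) is trivial. Then $\sigma^2=\operatorname{Var}W$ lies in $[3/4,5/4]$, and $t_0\beta^{1/3}\le L^{-20}$.

Let $|t|\le t_0$, and write $\beta_e=\mathbb E|X_e|^3$. The logarithms $u_e=\log w_e(t)$ satisfy $\operatorname{Re}u_e\le0$ and
$$u_e=ita_e+u_e',\qquad u'_e=-\tfrac12t^2\sigma_e^2+O(|t|^3\beta_e),\qquad|u'_e|\le Ct^2\beta_e^{2/3}.$$
In particular, $\|u\|_\infty\le\tau/6$. We also have
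$$L^{16}t^4\sum_e\beta_e^{4/3}\le|t|^3\gamma.\tag{5.3}$$
Propositions 3.2 and 3.3 now give
$$\begin{aligned}
\kappa_1(u)&=it\,\mathbb EW-\tfrac12t^2V_1+O(|t|^3\gamma),\\
\kappa_2(u,u)&=-t^2V_2+2it\kappa_2(u',a)+\kappa_2(u',u')=-t^2V_2+O(|t|^3\gamma^*),\\
\kappa_3(u,u,u)&=(it)^3\kappa_3(a,a,a)+O(|t|^3\gamma)=O(|t|^3\gamma^*).
\end{aligned}$$
In the second line, we used (3.6) with exponents $(3/2,3)$ for $\kappa_2(u',a)$, and (3.4) and (5.3) for $\kappa_2(u',u')$. In the third, we used (3.7), and bounded the terms containing $u'$ by (3.4) with exponents $(2,4,4)$ and (5.3). The fourth-order Taylor remainder is also covered by (3.4) and (5.3). Therefore, uniformly for $s\in[0,1]$,
$$\frac d{ds}\Lambda(su)=it\,\mathbb EW-\tfrac12t^2(V_1+2sV_2)+O(|t|^3\gamma^*).\tag{5.4}$$

If also $|t|\le c/\gamma^*$, then integrating (5.4) from $s$ to $1$ gives
$$\operatorname{Re}\big(\Lambda(u)-\Lambda(su)\big)\le-(1-s)\big(\tfrac12\sigma^2t^2-C|t|^3\gamma^*\big)\le0.$$
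So (3.5) applies. Integrating (5.4) over $[0,1]$, we conclude that
$$\big|e^{-it\mathbb EW}\varphi(t)-e^{-\sigma^2t^2/2}\big|\le C\gamma^*|t|^3e^{-t^2/4}+n^{-17}|t|\qquad\big(|t|\le\min\{t_0,c/\gamma^*\}\big).\tag{5.5}$$

By Esseen's smoothing inequality [19, Chapter V], the left side of (1.3) is at most
$$C\int_{|t|\le c/\gamma^*}\big|e^{-it\mathbb EW}\varphi(t)-e^{-\sigma^2t^2/2}\big|\frac{dt}{|t|}+C\gamma^*.$$
By (5.2), (5.5) and $\gamma\ge cn^{-1/2}$, this is $O(\gamma^*)$. Since $e^{C_1r}$ is at most a constant times a power of $\log n$, part (2) follows. ∎

*Proof of Theorem 1.6.* Constants may now depend on $\kappa$ as well. Write $\Delta(t)$ for the value of $\Delta$ at the array $(e^{itc_e})$. This function is even and $2\pi$-periodic. Its square root is subadditive, as one sees by multiplying phases, and $\Delta(t)\le Cnt^2$. Applying Lemma 4.2 to the normalized array $\Pi c$, we find $t_1\in(0,1)$, independent of $n$, such that
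$$\Delta(t)\ge cnt^2\qquad(|t|\le t_1).$$

We claim that $|\mathbb Ee^{itW}|<n^{-3}$ for $t_1\le|t|\le\pi$. Suppose not. Then $\Delta(t)\le e^{Cr}$ by Proposition 4.1. Dirichlet's approximation theorem gives coprime integers $p,q$ with $1\le q\le C$ and $|qt-2\pi p|\le t_1/2$. Necessarily $q\ge2$. Put $t'=t-2\pi p/q$. Then
$$cn(qt')^2\le\Delta(qt)\le q^2\Delta(t).$$
Subadditivity now gives $\Delta(2\pi p/q)\le C\Delta(t)$.

Let $\alpha$ be minimizing phases at $2\pi p/q$. Taking $q$th powers gives $\sum_{xy}|\alpha_x^q-\alpha_y^q|^2\le C\Delta(t)$. By (1.1), after a common rotation of the phases, $\sum_v|\alpha_v^q-1|^2\le C\Delta(t)$. Round each $\alpha_v$ to a nearest $q$th root of unity. The rounded phases satisfy $e^{2\pi ipc_{xy}/q}=\alpha_x\bar\alpha_y$ on all but $C\Delta(t)$ edges. As $p$ is invertible modulo $q$, this contradicts the hypothesis and proves the claim.

Finally, use the inversion formula
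$$\mathbb P(W=k)=\frac1{2\pi}\int_{-\pi}^\pi e^{-itk}\,\mathbb Ee^{itW}\,dt.$$
For $|t|\le t_1$, apply (5.2) and (5.5) after rescaling, decreasing $t_1$ if necessary. Here $\gamma^*=O(n^{-1/2})$ and $\sigma$ is of order $\sqrt n$. For the remaining $t$, apply the claim. After multiplication by $\sigma$, the total error is $O(n^{-1/2})$. ∎

## References

[1] Abért, M., Csikvári, P., Frenkel, P.E. and Kun, G. (2016). Matchings in Benjamini–Schramm convergent graph sequences. *Trans. Amer. Math. Soc.* **368** 4197–4218.

[2] Alon, N., Hoory, S. and Linial, N. (2002). The Moore bound for irregular graphs. *Graphs Combin.* **18** 53–57.

[3] Barvinok, A. (2016). *Combinatorics and Complexity of Partition Functions*. Springer.

[4] Bergh, J. and Löfström, J. (1976). *Interpolation Spaces: An Introduction*. Springer.

[5] Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. *Z. Wahrsch. Verw. Gebiete* **66** 379–386.

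[6] Brito, G., Dumitriu, I. and Harris, K.D. (2022). Spectral gap in random bipartite biregular graphs and applications. *Combin. Probab. Comput.* **31** 229–267.

[7] Chen, L.H.Y. and Fang, X. (2015). On the error bound in a combinatorial central limit theorem. *Bernoulli* **21** 335–359.

[8] Diaconis, P., Graham, R. and Holmes, S.P. (2001). Statistical problems involving permutations with restricted positions. *IMS Lecture Notes Monogr. Ser.* **36** 195–222.

[9] Dong, D. and Jain, V. (2026). Optimal girth-dependent bounds for the Bethe approximation of the permanent. arXiv:2609.02017.

[10] Duan, D., Lyu, H. and Powell, W. (2026). Poisson contingency tables, Gibbs permutations, and entropic optimal transport. arXiv:2610.14616.

[11] Giuliani, A., Renzi, B. and Toninelli, F. (2023). Weakly nonplanar dimers. *Probab. Math. Phys.* **4**.

[12] Granet, B. and Joos, F. (2023). Random perfect matchings in regular graphs. arXiv:2301.10131.

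[13] Heilmann, O.J. and Lieb, E.H. (1972). Theory of monomer-dimer systems. *Comm. Math. Phys.* **25** 190–232.

[14] Ho, S.T. and Chen, L.H.Y. (1978). An $L_p$ bound for the remainder in a combinatorial central limit theorem. *Ann. Probab.* **6** 231–249.

[15] Hoeffding, W. (1951). A combinatorial central limit theorem. *Ann. Math. Statist.* **22** 558–566.

[16] Hrushovski, E. (1993). A new strongly minimal set. *Ann. Pure Appl. Logic* **62** 147–166.

[17] Kenyon, R. (2001). Dominos and the Gaussian free field. *Ann. Probab.* **29** 1128–1137.

[18] Lubotzky, A., Phillips, R. and Sarnak, P. (1988). Ramanujan graphs. *Combinatorica* **8** 261–277.

[19] Petrov, V.V. (1975). *Sums of Independent Random Variables*. Springer.

[20] Tikhomirov, A.N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.

[21] Vontobel, P.O. (2013). The Bethe permanent of a nonnegative matrix. *IEEE Trans. Inform. Theory* **59** 1866–1901.

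[22] Wald, A. and Wolfowitz, J. (1944). Statistical tests based on permutations of the observations. *Ann. Math. Statist.* **15** 358–372.
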